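# Instantons with Torsion and the Least Action in Three Kinds of Gauge-like Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Yang–Mills-like model of de Sitter (dS) gravity has Poincaré and anti-de Sitter (AdS) counterparts. We solve the Euclidean self-duality equations of all three, with torsion and without any symmetry. The solutions come from common conformal data: a half conformally flat metric, an $SU(2)$ instanton and a harmonic spinor without zeros. The three theories differ only in the source of one linear scalar equation.

Without torsion, the only closed self-dual dS instantons are $S^4$ and $\mathbb{CP}^2$. With torsion, we construct infinitely many on the connected sum of any number $k\ge1$ of projective planes. These manifolds and $S^4$ exhaust the simply connected case up to homeomorphism. For $k\ge4$ the model thus has vacuum solutions on manifolds where general relativity has none.

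We also find the least action on every closed oriented four-manifold. In terms of the Euler number $\chi$ and the signature $\sigma$, it is $4\pi^2\max(3|\sigma|,-2\chi)$ for dS, $4\pi^2\max(3|\sigma|,2|\chi|)$ for Poincaré, and $-\infty$ for AdS.

## I. Introduction

Guo [1] argues that each of the three kinds of special relativity, once its full symmetry is localized, yields a theory of gravity with gauge-like dynamics. His concrete realization is a model of dS-gravity [2] in which the frame and the Lorentz connection form a single connection with a Yang–Mills action. He points out that the model has gravitational effects beyond general relativity. He also notes that the round sphere is an instanton of its Euclidean version, which may favor $\Lambda>0$.

It is now known that Einstein metrics with the right cosmological constant solve the model, and a converse is known for torsion-free Lorentzian vacua [3]. Solutions with torsion have been studied under homogeneity or spherical symmetry [4]. A torsion-free self-dual instanton is a half conformally flat Einstein metric of positive scalar curvature. By the theorem of Hitchin and Friedrich–Kurke [5], the only closed ones are the round $S^4$ and the Fubini–Study $\mathbb{CP}^2$.

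What are the instantons once torsion is allowed?

We show that their equations can be solved in general, in terms of conformally invariant data common to the three theories. This carries the conformal triality of [1] from the three maximally symmetric spaces over to curved fields with torsion. We then prove the following for $M_k=k\overline{\mathbb{CP}}{}^2$, with $M_0=S^4$.

**Theorem 1.** *A closed simply connected four-manifold that carries a dS instanton is homeomorphic to some $M_k$. Conversely, for every $k\ge1$, each of LeBrun's conformal classes on $M_k$ carries infinitely many inequivalent smooth dS instantons with nonzero torsion.*

For $k\ge4$ the Hitchin–Thorpe inequality and its equality case [6] exclude every Einstein metric on $M_k$. So the effects beyond general relativity extend to the topology of the vacuum.

How does the action weigh all the other topologies?

Let $I_\kappa$ be the action (2.1) below, with $\kappa=1,0,-1$ for the dS, Poincaré and AdS theories.

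**Theorem 2.** *On every closed connected oriented smooth four-manifold,*
$$\inf I_1=4\pi^2\max(3|\sigma|,-2\chi),\qquad \inf I_0=4\pi^2\max(3|\sigma|,2|\chi|),\qquad \inf I_{-1}=-\infty .$$
*The fields that attain the first infimum are exactly the instantons.*

Section II sets up the actions and their lower bounds, and closes with historical remarks. Section III solves the instanton equations. Section IV constructs the instantons on $M_k$, and Section V computes the infima. Section VI concludes.

## II. Three Kinds of Euclidean Gravity

### A. Fields and actions

A field on an oriented four-manifold $M$ consists of an oriented Euclidean bundle $E$ of rank four, a metric connection $\omega$ on $E$, and an orientation-preserving isomorphism $e:TM\to E$. The frame $e$ defines the metric. Let $\Omega^{\mu\nu}$ be the curvature and $T^\mu$ the torsion. With the curvature radius set to one, put $F^{\mu\nu}=\Omega^{\mu\nu}-\kappa\, e^\mu\wedge e^\nu$ and
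$$I_\kappa=\int_M\Big(\sum_{\mu<\nu}|F^{\mu\nu}|^2+\kappa\sum_\mu|T^\mu|^2\Big)\,{\rm vol},\qquad |e^0\wedge e^1|=1. \tag{2.1}$$

For $\kappa=1$, the pair $(F,T)$ is the curvature of an $SO(5)$ connection, and $\hbar g^{-2}I_1$ is the Euclidean action of [1] with coupling $g$. The case $\kappa=-1$ is its $SO(4,1)$ counterpart, and $\kappa=0$ is the contraction to infinite radius. The vacuum equations follow by varying $e$ and $\omega$ independently.

### B. Topological bounds

Let $M$ be closed. Split $\Omega$ into blocks $\Omega_{\pm\pm}$, where the first sign refers to $\mathfrak{so}(4)=\Lambda^+E\oplus\Lambda^-E$ and the second to the 2-form. The Pontryagin numbers of $\Lambda^\pm E$ are
$$p^+=\frac1{2\pi^2}\int\big(|\Omega_{++}|^2-|\Omega_{+-}|^2\big),\qquad p^-=\frac1{2\pi^2}\int\big(|\Omega_{-+}|^2-|\Omega_{--}|^2\big). \tag{2.2}$$
For $E\cong TM$ they equal $3\sigma\pm2\chi$. Therefore
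$$I_0\ge2\pi^2(|p^+|+|p^-|)=4\pi^2\max(3|\sigma|,2|\chi|). \tag{2.3}$$

The forms $\sum F^{\mu\nu}\wedge F^{\mu\nu}+\kappa\sum T^\mu\wedge T^\mu$ and $\sum\Omega^{\mu\nu}\wedge\Omega^{\mu\nu}$ differ by $\kappa\, d(e^\mu\wedge T^\mu)$. Writing $\pm$ for the self-dual and anti-self-dual parts of a 2-form, we get
$$I_\kappa=\mp12\pi^2\sigma+2\int\big(|F^\pm|^2+\kappa|T^\pm|^2\big). \tag{2.4}$$

We call a field an *instanton* if, for one of the two orientations,
$$F^+=0,\qquad T^+=0. \tag{2.5}$$
The integrand in (2.4) is quadratic in these quantities, so instantons solve the vacuum equations for each $\kappa$.

For $\kappa=1$, (2.4) gives $I_1\ge12\pi^2|\sigma|$, with equality exactly for instantons. The term $e\wedge e$ changes only the diagonal blocks of $\Omega$, so (2.2) also gives
$$I_1\ge\int\big(|\Omega_{+-}|^2+|\Omega_{-+}|^2\big)\ge-8\pi^2\chi. \tag{2.6}$$
Equality in (2.6) is impossible, since it would require both $F_{++}=0$ and $\Omega_{++}=0$. The last sentence of Theorem 2 therefore follows from the value of the infimum.

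### C. Historical remarks

Equation (2.4) is the bound of Belavin, Polyakov, Schwartz and Tyupkin (BPST) [7], combined with the Nieh–Yan identity [8]. Self-duality conditions with torsion have been considered in several gauge formulations of gravity [9]. We know of no earlier general solution of (2.5), no closed instanton with nonzero torsion in this model, and no determination of the infima.

Three tools below are borrowed. The instanton attached to a scalar-flat metric is due to Jackiw–Nohl–Rebbi and Atiyah–Hitchin–Singer [10]. The grafting of small instantons is due to Taubes [11]. The background conformal classes are LeBrun's [12]. The additional difficulty here is that the connection contains the frame, which must be invertible everywhere.

## III. Conformal Triality of Instantons

### A. Quaternionic form of the equations

Identify $\mathbb R^4$ with the quaternions $\mathbb H$, with basis $q_\mu=1,i,j,k$. Locally $\omega$ is a pair $(\alpha,\beta)$ of imaginary 1-forms acting from the left and the right, and
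$$T=de+\alpha\wedge e+e\wedge\beta .$$
The form $e\wedge\bar e$ is self-dual, and $\bar e\wedge e$ is anti-self-dual. With $F_\alpha=d\alpha+\alpha\wedge\alpha$ and likewise $F_\beta$, equations (2.5) become
$$F_\alpha^+=\frac\kappa4\,e\wedge\bar e,\qquad T^+=0,\qquad F_\beta^+=0. \tag{3.1}$$

Fix a metric $g_0$ in the conformal class of the field. Let $\theta=q_\mu\theta^\mu$ be its coframe, $s$ its scalar curvature and $W^+$ its self-dual Weyl curvature. Its Levi-Civita connection $(a,b)$ satisfies
$$d\theta+a\wedge\theta+\theta\wedge b=0,\qquad F_a^+=\frac s{48}\,\theta\wedge\bar\theta+\mathcal W,$$
where $\mathcal W$ is a nonzero constant multiple of $W^+$.

After a left gauge transformation we have $e=\theta\psi$, with $\psi$ nowhere zero. It is a real chiral spinor coupled to $\beta$, with
$$D\psi=d\psi+b\psi-\psi\beta,\qquad \mathcal D\psi=\sum_\mu q_\mu D_\mu\psi .$$
If $M$ is not spin, $\beta$ is globally an $SO(3)$ connection on a bundle with $w_2=w_2(M)$. The signs of the local lifts cancel, and $\psi$ is a section of an ordinary real bundle of rank four. The Dirac operator $\mathcal D$ is conformally covariant, with spinors of weight $-3/2$.

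We use two identities, both checked on basis elements. For $x\in\mathbb H$ and any $\mathbb H$-valued 1-form $\gamma=\gamma_\mu\theta^\mu$,
$$\sum q_\mu xq_\mu=-2\bar x,\qquad (\theta\wedge\gamma)^+=\tfrac14\,\theta\wedge\bar\theta\,\sum q_\mu\gamma_\mu. \tag{3.2}$$

### B. Reduction to linear equations

For a real 1-form $n=n_\mu\theta^\mu$, write $N=n_\mu q_\mu$.

*The field $(\theta\psi,\alpha,\beta)$ is an instanton if and only if $\alpha=a+\frac12{\rm Im}(\theta\bar N)$ for some $n$, and*
$$W^+=0,\quad F_\beta^+=0,\quad (dn)^+=0,\quad \mathcal D\psi+\tfrac12N\psi=0,\quad s-6\,{\rm div}\,n-6|n|^2=12\kappa|\psi|^2. \tag{3.3}$$

To prove this, put $\xi=\alpha-a$. Then $T=\xi\wedge\theta\psi-\theta\wedge D\psi$, so by (3.2) the equation $T^+=0$ reads
$$(\xi\wedge\theta)^+=\tfrac14\,\theta\wedge\bar\theta\,(\mathcal D\psi)\psi^{-1}. \tag{3.4}$$

The space of $\xi$ splits into irreducible representations of dimensions 4 and 8. The first consists of the forms $\frac12{\rm Im}(\theta\bar N)$, for which (3.2) gives $(\xi\wedge\theta)^+=-\frac18\theta\wedge\bar\theta\,N$.

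The map $\xi\mapsto\xi\wedge\theta$ is injective, because a metric connection is determined by its torsion. The 8-dimensional representation, of spin $(\frac32,\frac12)$, does not occur in $\Lambda^-\otimes\mathbb H$. Hence $\xi\mapsto(\xi\wedge\theta)^+$ is injective too. The unique solution of (3.4) is therefore $\xi=\frac12{\rm Im}(\theta\bar N)$ with $N=-2(\mathcal D\psi)\psi^{-1}$.

Next write $\sum q_\mu\nabla_\mu\bar N={\rm div}\,n+\nu$. The imaginary quaternion $\nu$ vanishes exactly when $(dn)^+=0$. The covariant exterior derivative of $\xi$ is $-\frac12{\rm Im}(\theta\wedge\nabla\bar N)$. Also $(\xi\wedge\xi)^+=-\frac18|n|^2\theta\wedge\bar\theta$, as one sees by rotating $N$ onto the real axis. Using (3.2) again,
$$F_\alpha^+=\frac1{48}\big(s-6\,{\rm div}\,n-6|n|^2\big)\theta\wedge\bar\theta+\mathcal W-\frac1{16}[\theta\wedge\bar\theta,\nu]. \tag{3.5}$$
The three terms are the trace, the symmetric trace-free part and the skew part of a $3\times3$ matrix. Since $e\wedge\bar e=|\psi|^2\theta\wedge\bar\theta$, the system (3.1) is equivalent to (3.3).

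On a closed manifold, $(dn)^+=0$ implies $dn=0$, because $\int dn\wedge dn=0$. If in addition $b_1(M)=0$, then $n=d\log\varphi$ for a positive function $\varphi$. Put $\Psi=\varphi^{1/2}\psi$. The last two equations of (3.3) become
$$\boxed{\ \mathcal D\Psi=0,\qquad (s-6\nabla^2)\varphi=12\kappa|\Psi|^2,\qquad e=\varphi^{-1/2}\,\theta\Psi\ }. \tag{3.6}$$

Conversely, on any manifold, take a metric with $W^+=0$, an anti-self-dual $\beta$, a harmonic spinor $\Psi$ without zeros, and a positive solution $\varphi$ of (3.6). These give an instanton. The data $([g_0],\beta,\Psi)$ do not involve $\kappa$, and on small balls a positive $\varphi$ exists for each $\kappa$. One set of conformal data thus gives local solutions of all three theories.

### C. Closed dS instantons

Let $M$ be closed and $\kappa=1$. For any function $u\not\equiv0$, (3.3) gives
$$\int\big(6|du|^2+su^2\big)=\int\big(6|du-un|^2+12|\psi|^2u^2\big)>0 .$$
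So the conformal Laplacian $s-6\nabla^2$ is positive, and the class contains a metric with $s>0$. For such a class the Green function is positive, and the scalar equation in (3.6) has a unique solution, which is positive. We have proved:

*On a closed manifold with $b_1=0$, the dS instantons are exactly the fields (3.6) obtained from an anti-self-dual conformal class of positive scalar curvature, an anti-self-dual connection $\beta$, and a harmonic spinor $\Psi$ without zeros.*

The first half of Theorem 1 now follows by LeBrun's argument [13]. The Bochner formula with $W^+=0$ and $s>0$ excludes self-dual harmonic 2-forms, so the intersection form is negative definite. If $M$ is simply connected, the theorems of Donaldson and Freedman [14] make it homeomorphic to some $M_k$.

## IV. Instantons with Torsion on $M_k$

It remains to find $\beta$ and a harmonic spinor without zeros. We begin with an explicit spinor that has $k$ zeros, and remove each zero by grafting a small BPST instanton onto it.

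### A. A harmonic spinor with $k$ zeros

We recall LeBrun's construction [12]. Take $k$ distinct points $P_l$ in hyperbolic space, with metric $h$ and half-space coordinates $X=(X_1,X_2,z)$. Let $d_l$ be the distance to $P_l$, and put $V=1+\sum(e^{2d_l}-1)^{-1}$. Let $\vartheta$ be a connection form with $d\vartheta=*dV$ on a circle bundle over the complement of the $P_l$. Then
$$g_\infty=z^2\big(Vh+V^{-1}\vartheta^2\big)$$
is anti-self-dual and scalar-flat. We need the following facts from that construction.

- Adding a point $x_l$ over each $P_l$, and the sphere at infinity, produces $M_k$.
- The conformal class extends smoothly and contains a metric $g_0$ with $s>0$. The metric $g_\infty$ is smooth except at the boundary point $\infty$.
- Near $z=0$, with $t$ a fibre angle, $(X_1,X_2,ze^{it})$ are smooth coordinates in which $g_\infty$ is Euclidean at $z=0$.
- Near $x_l$ the projection to hyperbolic space is, to leading order, the Hopf map.

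The half-space model based at the boundary point $o=(0,0,0)$ has height $z/|X|^2$. It gives a second scalar-flat metric $g_o=|X|^{-4}g_\infty$. Write $g_\infty=G_\infty^2g_0$ and $g_o=G_o^2g_0$, and set
$$G=G_\infty+G_o,\qquad f=\frac{G_\infty}G=\frac{|X|^2}{1+|X|^2}.$$
Both $G_\infty$ and $G_o$ are annihilated by $s-6\nabla^2$ away from their poles. Hence ${\rm div}(G^2df)=0$.

Let $N_G$ and $N_f$ be the quaternions of $d\log G$ and $df$. On $M_k\setminus\{o,\infty\}$ define
$$\beta_0=a+\tfrac12{\rm Im}(\theta\bar N_G),\qquad \Psi_0=G^{1/2}\bar N_f .$$
By (3.5), $\beta_0$ is anti-self-dual. It is the left half of the Levi-Civita connection of $G^2g_0$. By (3.2),
$$\mathcal D\Psi_0=G^{1/2}\big(\nabla^2f+N_G\bar N_f+N_f\bar N_G\big)=G^{-3/2}{\rm div}(G^2df)=0 .$$

Both fields extend over $o$ and $\infty$. The two points play symmetric roles, so consider $o$. There $G^{-1}$ and $f$ are smooth and have nondegenerate zero minima, with Hessians proportional to $g_0$.

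The curvature of $\beta_0$ is given by the trace-free Ricci tensor of $G^2g_0$. This differs from that of $g_0$ by the trace-free part of $2G\,{\rm Hess}(G^{-1})$, so it is $O({\rm dist}^{-1})$ and square integrable. Uhlenbeck's theorem [15] states that a finite-energy Yang–Mills field on a punctured four-ball extends smoothly after a gauge transformation, so $\beta_0$ extends. The norm $|\Psi_0|=G^{1/2}|df|$ has a finite positive limit. Being bounded, $\Psi_0$ is a weak solution across $o$. It is therefore smooth and nonzero there.

The other zeros of $df$ are exactly the $x_l$, because $|X|^2$ has no critical point in the closed half-space other than $o$. At $x_l$ the Hessian of $f$ is a component of the Hopf map, with eigenvalues $(c,c,-c,-c)$ for some $c>0$. In suitable oriented normal coordinates $x\in\mathbb H$, with $r=|x|$, this means $N_f=-c\,ixi+O(r^2)$.

Use radial gauges for the frame and for $\beta_0$, and make the constant gauge rotation $\Psi_0\mapsto\Psi_0i$. We obtain
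$$\theta=dx+O(r^2),\qquad b,\ \beta_0=O(r),\qquad \Psi_0=c_l\,i\bar x+O(r^2),\qquad c_l>0. \tag{4.1}$$

### B. The local model

On flat $\mathbb H$, put $\rho=(\varepsilon^2+r^2)^{1/2}$ and take the BPST connection $B={\rm Im}(\bar x\,dx)/\rho^2$. For a constant quaternion $q$ and a real function $H(r^2)$, (3.2) gives
$$\mathcal D(Hq)=2H'xq+H\rho^{-2}(2x\bar q+xq).$$
Thus both $\rho^{-3}$ and $\rho\,i$ are harmonic. The first is the usual zero mode. The second has no zeros and grows linearly.

In the singular gauge, reached by the transformation $x/r$, the connection and the growing spinor are
$$B^s=\frac{\varepsilon^2\,{\rm Im}(x\,d\bar x)}{r^2\rho^2},\qquad \frac\rho r\,i\bar x=i\bar x+\Xi,\qquad |\Xi|\le\frac{\varepsilon^2}\rho. \tag{4.2}$$
So this spinor matches (4.1) at large distance and fills in the zero.

### C. Grafting the connection

Fix a small $r_0$. Let $\zeta(r)$ be a cutoff equal to 1 for $r\le r_0$ and 0 for $r\ge2r_0$. Let $\eta(r/\varepsilon)$ equal 0 for $r\le\varepsilon$ and 1 for $r\ge2\varepsilon$. Near each $x_l$ replace $(\beta_0,\Psi_0)$ by
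$$\beta'=\eta\beta_0+\zeta B^s,\qquad \Psi'=c_l\,i\bar x+\eta\,(\Psi_0-c_l\,i\bar x)+\zeta c_l\,\Xi .$$
For $r\le\varepsilon$ these are $B$ and $c_l\rho\,i$ in the regular gauge, so they are smooth on a modified bundle. Extend $\rho$ to $M_k$ as a function comparable to 1 away from the $x_l$. All constants below are independent of $\varepsilon$. We claim that
$$|F_{\beta'}^+|\le C\varepsilon^2\rho^{-2},\qquad |\mathcal D_{\beta'}\Psi'|\le C\varepsilon^2\rho^{-1},\qquad C^{-1}\rho\le|\Psi'|\le C\rho. \tag{4.3}$$

For $r\le2\varepsilon$, the model solves the flat equations exactly. By (4.1), the corrections contribute $O(1)$ to the curvature and $O(\varepsilon)$ to the Dirac equation.

For $2\varepsilon\le r\le r_0$, the outer fields solve the curved equations and the model solves the flat ones, so only cross terms remain. Here $|B^s|\le C\varepsilon^2r^{-3}$. The curvature errors are $[\beta_0,B^s]$ and $O(r^2)F_B$, both $O(\varepsilon^2r^{-2})$. The Dirac errors are $(\Psi_0-c_li\bar x)B^s=O(\varepsilon^2r^{-1})$ and the terms
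$$O(r)\,\Xi,\qquad O(r^2)\,\nabla\Xi,\qquad O(r^2)\,\Psi'B^s,$$
which are $O(\varepsilon^2)$.

For $r_0\le r\le2r_0$, all errors are $O(\varepsilon^2)$. The bounds on $|\Psi'|$ follow from (4.1) and (4.2) when $r_0$ is small. This proves (4.3), and in the first two estimates each derivative costs a factor $\rho^{-1}$.

We need two linear estimates. Suppose that $(\nabla^*\nabla+cs)u=v$, with $c=\frac13$ or $\frac14$ and any metric connection. Since $s>0$, Kato's inequality and the maximum principle give
$$|u(x)|\le C\int{\rm dist}(x,y)^{-2}\,|v(y)|\,dy .$$
On a ball of radius comparable to $\rho$, rescaled to unit size, $g_0$ and $\beta'$ have uniformly bounded coefficients in the regular or the singular gauge. Evaluating the integral and applying interior $W^{2,p}$ estimates on these balls, we find for the connection $\beta'$
$$|v|\le\rho^{-3}\ \Rightarrow\ |u|+\rho|\nabla u|\le C\rho^{-1},\qquad\quad |v|\le\rho^{-1}\ \Rightarrow\ |u|+\rho|\nabla u|\le C. \tag{4.4}$$

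Since $W^+=0$, the Weitzenböck formula [10, 11] on self-dual forms with values in the adjoint bundle is
$$2d^+d^*u=(\nabla^*\nabla+s/3)u+K(F^+_{\beta'},u),$$
with $K$ bilinear and algebraic. Seek $\beta_\varepsilon=\beta'+A$, where $A=2d^*u$ and $u=(\nabla^*\nabla+s/3)^{-1}v$. Then $F^+_{\beta_\varepsilon}=0$ becomes
$$v=-F_{\beta'}^+-K(F_{\beta'}^+,u)-(A\wedge A)^+ .$$

In the norm $\|v\|=\sup\rho^3|v|$, (4.3) and (4.4) bound the three terms by $C\varepsilon^2$, $C\varepsilon^2\|v\|$ and $C\varepsilon^{-1}\|v\|^2$. The corresponding bounds hold for differences. For small $\varepsilon$ the right side is thus a contraction on a ball of radius $C'\varepsilon^2$. Its fixed point is smooth by elliptic regularity, and
$$|\nabla^mA|\le C_m\,\varepsilon^2\rho^{-2-m}. \tag{4.5}$$
In particular, (4.4) holds for $\beta_\varepsilon$ as well.

### D. Removing the zeros

Now let $\mathcal D$ be coupled to $\beta_\varepsilon$. By (4.3) and (4.5), $|\mathcal D\Psi'|\le C\varepsilon^2/\rho$. Since $\beta_\varepsilon$ is anti-self-dual, $\mathcal D\mathcal D^*=\nabla^*\nabla+s/4$. Set
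$$\Psi_\varepsilon=\Psi'-\mathcal D^*(\mathcal D\mathcal D^*)^{-1}\mathcal D\Psi'.$$
This spinor is harmonic, and (4.4) gives
$$|\Psi_\varepsilon-\Psi'|\le C\varepsilon^2/\rho. \tag{4.6}$$
As $|\Psi'|\ge\rho/C$, any zero lies in a region $\rho\le L\varepsilon$, with $L$ independent of $\varepsilon$.

Suppose that there are zeros near some $x_l$ for a sequence $\varepsilon\to0$. In the regular gauge, the rescaled connections converge smoothly on compact sets to $B$ with $\varepsilon=1$. The spinors $\varepsilon^{-1}\Psi_\varepsilon(\varepsilon x)$ are locally bounded solutions of the rescaled Dirac equations. A subsequence therefore converges to a harmonic spinor with a zero. By (4.6) the limit is
$$c_l(1+r^2)^{1/2}\,i+\Phi,\qquad \mathcal D\Phi=0,\qquad |\Phi|\le C(1+r^2)^{-1/2}.$$

Transplant $\Phi$ conformally to $S^4$. It grows at most like ${\rm dist}^{-2}$ at the pole. A cutoff at radius $\delta$ produces an error $O(\delta)$ in the weak Dirac equation, so the singularity is removable.

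The BPST field on $S^4$ has Dirac index one and no cokernel. Its real harmonic spinors thus form one line, and $\Phi=t(1+r^2)^{-3/2}$ with $t$ real. The limit then has nonzero $i$-component everywhere, which is a contradiction. Hence $\Psi_\varepsilon$ has no zeros for small $\varepsilon$, and Section III C gives a dS instanton, of action $12\pi^2k$.

It remains to distinguish these instantons. The conformal group of $(M_k,[g_0])$ is compact for $k\ge1$ [16], so it preserves some metric in the class. The supremum of $|F_\beta|$ in that metric is invariant under gauge transformations and conformal diffeomorphisms. It tends to infinity as $\varepsilon\to0$, so infinitely many of the instantons are inequivalent.

If the torsion vanishes, (3.1) says that the metric is anti-self-dual and Einstein with scalar curvature 12. By [5] this is impossible for $k\ge2$. For $k=1$ it leaves a single equivalence class, which is excluded for small $\varepsilon$. This completes the proof of Theorem 1.

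## V. The Least Action on an Arbitrary Four-Manifold

The lower bounds in Theorem 2 are (2.3), (2.4) and (2.6). To approach them, we first minimize without the frame.

### A. Yang–Mills energy with a free metric

*For any oriented Euclidean bundle $E$ of rank four over a closed connected oriented $M$, the infimum over all metrics on $M$ and all metric connections on $E$ is*
$$\inf\int|\Omega|^2=2\pi^2\big(|p^+|+|p^-|\big). \tag{5.1}$$

The lower bound follows from (2.2). It is attained when each of $\Lambda^\pm E$ has purely self-dual or purely anti-self-dual curvature. The following bundles have this property, with their standard metrics and homogeneous connections.

| Base | Bundle | $(p^+,p^-)$ |
|---|---|---|
| $S^4$ | a chiral spinor bundle | $(4,0)$ |
| $\mathbb{CP}^2$ | $\mathcal O(1)\oplus\mathbb R^2$ | $(1,1)$ |
| $\mathbb{CP}^2$ | $T\mathbb{CP}^2\otimes\mathcal O(-1)$ | $(1,-3)$ |
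| $S^2\times S^2$ | $\mathcal O(1,0)\oplus\mathcal O(0,1)$ | $(2,-2)$ |

Reversing the orientation of the base changes both signs, and reversing that of the fibre exchanges the entries.

For any $E$ we have $p^+\equiv p^-\pmod4$. Every such pair is a sum of these models with no cancellation in either entry. If the entries have the same sign, use $\pm(1,1)$ and the spinor bundles. If $p^+>0>p^-$, use the spinor bundles and at most one of $(1,-3)$, $(2,-2)$, $(3,-1)$. The remaining case is symmetric. So there is a disjoint union $Z$ of models, possibly empty, with the characteristic numbers of $E$ and with energy equal to the right side of (5.1).

Let $\mathcal B$ be the Grassmannian of oriented four-planes in a Euclidean space of large dimension. It is simply connected. The group $H_4(\mathcal B;\mathbb Z)=H_4(BSO(4);\mathbb Z)$ is torsion-free, and its elements are detected by $p^\pm$.

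Embed $Z$ in $\mathcal B$ by a classifying map, and extend its connection to the tautological bundle. Triangulate $\mathcal B$ smoothly with $Z$ as a subcomplex, and let $Y$ be the 3-skeleton. A classifying map $\tau:M\to\mathcal B$ of $E$ satisfies $\tau_*[M]=[Z]$.

By cellular approximation, we may assume that $\tau$ sends the complement of a ball into $Y$. On the ball it represents an element of $\pi_4(\mathcal B,Y)$. The relative Hurewicz theorem identifies this group with $H_4(\mathcal B,Y)$, where the element is the sum of the oriented 4-simplices of $Z$.

We can therefore deform $\tau$ so that it maps disjoint simplices in $M$ onto those of $Z$, once each and preserving orientation, and maps the rest of $M$ into $Y$. By relative simplicial approximation, we may take $\tau$ Lipschitz, and bi-Lipschitz on those simplices.

Pull back the connection by $\tau$. On the distinguished simplices, pull back the metric of $Z$ too. The energy there is exactly that of $Z$.

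On the rest of $M$, $d\tau$ has rank at most three almost everywhere. Choose a measurable line field in its kernel, and shrink a fixed metric along that line by a factor $t$. The curvature annihilates the line, so its norm is unchanged while the volume is multiplied by $t$. This region contributes $O(t)$.

For fixed $t$ the metric is bounded, measurable and uniformly positive. Mollify it, and mollify $\tau$ followed by projection onto $\mathcal B$. The metrics and the differentials converge almost everywhere with uniform bounds, so the energies converge. The smooth maps are homotopic to $\tau$ and hence induce $E$. Letting $t\to0$ proves (5.1).

### B. Attaching round spheres

In the dS theory a round unit sphere has Euler number 2 and no action. We use this to prove that, for every integer $m\ge0$,
$$\inf I_1\le4\pi^2\max\big(3|\sigma|,\,2|\chi-2m|\big). \tag{5.2}$$

Let $E'$ have the same $w_2$ and $p_1$ as $TM$, and Euler number $\chi-2m$. It is obtained from $TM$ by regluing in $m$ balls with the inverse of the clutching function of $TS^4$. By (5.1), there is a pair $(g',\omega')$ whose energy is arbitrarily close to the right side of (5.2).

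We may assume that $g'$ is flat and $\omega'$ is trivial on $m$ small disjoint balls. Cutting off in normal coordinates and radial gauge keeps the curvature bounded, and so changes the energy arbitrarily little. Describe each ball as $|y|\le2$, with $y\in\mathbb H$ a conformal coordinate.

The unit sphere has $F=T=0$, frame $2dx/(1+|x|^2)$ and connection coefficients $O(|x|)$. Pull it back to each ball by the orientation-preserving conformal map $x=\lambda y^{-1}$. On $1\le|y|\le2$ this gives
$$e=2\lambda\,d(y^{-1})\,\big(1+O(\lambda^2)\big),\qquad \omega=O(\lambda^2).$$
Cut off the $O(\lambda^2)$ terms within the annulus. The action is conformally invariant in its dependence on the Hodge star, so it may be computed with $|dy|^2$. It is $O(\lambda^4)$ on each ball.

Glue these bundles to $E'$ outside the balls by the given trivializations. The resulting bundle $E$ does not depend on $\lambda$. Its classes $w_2$ and $p_1$ are those of $E'$, and each ball adds 2 to its Euler number. By the Dold–Whitney theorem [17], these three invariants classify oriented rank-four bundles over $M$. Thus $E\cong TM$.

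The balls are contractible and $GL^+(4)$ is connected, so an isomorphism can be chosen to agree with the frames already defined on them. By polar decomposition it can be made conformal for $g'$. Outside the balls we may thus take $e=\lambda e'$, with $e'$ conformal for $g'$ and independent of $\lambda$. There
$$F=\Omega'-\lambda^2e'\wedge e',\qquad T=\lambda T'.$$
As $\lambda\to0$, the action $I_1$ tends to the energy of $(g',\omega')$. This proves (5.2).

### C. The three infima

For $\kappa=1$ and $\chi\le0$, take $m=0$ in (5.2). For $\chi>0$, choose $m$ so that $\chi-2m$ is 0 or 1. In the second case $\sigma$ is odd, since $\chi\equiv\sigma\pmod2$, and then $3|\sigma|>2$. In every case (5.2) meets the lower bound $4\pi^2\max(3|\sigma|,-2\chi)$.

For $\kappa=0$, apply (5.1) to $E=TM$ and take any isometric frame. This meets (2.3).

For $\kappa=-1$, fix a field. In a small ball rotate $e$ in a fixed internal plane through the angle $n\phi(x)$, with $\phi$ a nonzero bump function, and leave $\omega$ unchanged. The metric is unchanged and $F$ stays bounded, while $\int|T|^2$ grows like $n^2$. Hence $I_{-1}\to-\infty$. Theorem 2 is proved.

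## VI. Concluding Remarks

The three localized symmetries share their local instanton data but weigh topology differently.

| | dS | Poincaré | AdS |
|---|---|---|---|
| Source of $\varphi$ in (3.6) | $12\lvert\Psi\rvert^2$ | $0$ | $-12\lvert\Psi\rvert^2$ |
| Infimum of the action | $4\pi^2\max(3\lvert\sigma\rvert,-2\chi)$ | $4\pi^2\max(3\lvert\sigma\rvert,2\lvert\chi\rvert)$ | $-\infty$ |

This gives a precise classical meaning to the preference for $\Lambda>0$ suggested in [1]. The AdS action is unbounded below on every closed manifold. The dS infimum is finite and never exceeds the Poincaré one. It is strictly smaller exactly when $2\chi>3|\sigma|$.

The sphere is the only closed oriented dS field of zero action, since $F=T=0$ means constant curvature one. However, no gap separates it from other topologies. Every manifold with $\sigma=0$ and $\chi\ge0$, such as $S^2\times S^2$, carries fields of arbitrarily small action. A tunneling argument based on the sphere must take these into account.

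Among simply connected manifolds, the least dS action is attained on every $M_k$, and on nothing that is not homeomorphic to one of them. For $k\ge2$ every minimizer has torsion.

All these results are classical and Euclidean. They do not classify non-minimal solutions or possible exotic smooth structures, and they make no claim about the quantum measure or observational tests of the model.
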